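\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{pr}[teo]{Proposition}
\newtheorem{bigteo}{Theorem}
\renewcommand{\thebigteo}{\Alph{bigteo}}
\newtheorem{q}{Question}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fu}{\mathcal F^u}
\newcommand{\Fs}{\mathcal F^s}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title[Minimality of the strong unstable lamination]{Minimality of the strong unstable lamination for partially hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider transitive attractors whose center bundle is a dominated sum of any number of line bundles. We prove that their strong unstable lamination is minimal $C^1$-generically, and open and densely in the robustly transitive case. The strong stable lamination can robustly fail to be minimal. If the splitting is defined on the whole manifold then, open and densely, either there is a proper trapping region or both strong foliations are minimal. This extends results of Nobili and of Crovisier and Potrie for one-dimensional center.
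\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a transitive hyperbolic attractor, the orbit of every unstable manifold is dense. A partially hyperbolic attractor still has strong stable and strong unstable leaves, but the center direction gives them room to stay inside a proper closed subset. One would like to know whether this can happen for typical diffeomorphisms.

The answers known so far concern a one-dimensional center. Bonatti, D\'iaz and Ures \cite{BDU} in dimension three, and Rodriguez Hertz, Rodriguez Hertz and Ures \cite{HHU} in higher dimensions, proved that one of the two strong foliations is minimal for an open and dense set of robustly transitive diffeomorphisms. Nobili \cite{N} obtained the same alternative for attractors. Recently, Crovisier and Potrie \cite{CP} proved that both foliations are minimal in the global setting. They build on the non-joint integrability theorem of \cite{CPS} and on the drift argument of Avila, Crovisier and Wilkinson \cite{ACW}.

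Here we allow a center bundle of any dimension, provided it splits into dominated line bundles. Splittings of this kind are the ones found on the chain recurrence classes of generic diffeomorphisms far from homoclinic tangencies \cite{CSY}. We also settle Nobili's alternative: the strong unstable lamination is the one that is always minimal, and the strong stable one need not be.

\section{Statement of the results}

Let $M$ be a closed Riemannian manifold of dimension $d$ and $f\in\Diff^1(M)$. A nonempty open set $U$ with $f(\overline U)\subset U$ is a \emph{trapping region}, and $\Lambda_f(U)=\bigcap_{n\ge0}f^n(U)$ is its \emph{attractor}. The case $U=M$ is allowed.

\begin{de}
A compact invariant set $K$ has \emph{split center} if there is a dominated splitting, with bundles of constant dimension,
\begin{equation}\label{e.split}
T_KM=E^s\oplus E^c_1\oplus\dots\oplus E^c_k\oplus E^u,\qquad k\ge0,
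\end{equation}
where $E^s\neq0$ is uniformly contracted, $E^u\ne0$ is uniformly expanded and $\dim E^c_i=1$. The splitting is \emph{reduced} if $k=0$, or if $E^c_1$ is not uniformly contracted and $E^c_k$ is not uniformly expanded.
\end{de}

Any splitting \eqref{e.split} can be reduced by enlarging $E^s$ and $E^u$. We write $\Fs(x)$ and $\Fu(x)$ for the leaves tangent to $E^s$ and $E^u$. As in \cite{N}, an attractor $\Lambda$ is \emph{$u$-minimal} if there is $\pi\ge1$ such that
$$
\bigcup_{i=1}^{\pi}\overline{\Fu(f^i(x))\cap\Lambda}=\Lambda\qquad\text{for every }x\in\Lambda .
$$
The notion of \emph{$s$-minimal} attractor is analogous. Our starting points are the next two theorems.

\begin{teo}[\cite{N}]\label{t.N}
Among robustly non-hyperbolic attractors with $k=1$, a generically transitive attractor is generically either $s$-minimal or $u$-minimal. Among the robustly transitive ones, the same alternative holds open and densely.
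\end{teo}

\begin{teo}[\cite{CP}, Theorem C and the remark after it]\label{t.CP}
Let $M$ be connected. In an open and dense subset of the diffeomorphisms for which $M$ has split center with $k=1$, either there is a proper trapping region, or the diffeomorphism is a transitive Anosov, or both strong foliations are minimal. For generic diffeomorphisms of this class, $\Fu$ is minimal on each connected component of each quasi-attractor.
\end{teo}

We prove the following results, for every $k$.

\begin{bigteo}[generic case]
There is a residual subset of $\Diff^1(M)$ such that, for $f$ in it and every transitive attractor $\Lambda$ of $f$ with split center, the orbit of each leaf of $\Fu$ is dense in $\Lambda$. If the splitting is reduced, then $\Lambda$ is $u$-minimal.
\end{bigteo}

\begin{bigteo}[robustly transitive case]
Let $\mathcal O\subset\Diff^1(M)$ be an open set such that $\Lambda_g(U)$ is a transitive attractor with split center for every $g\in\mathcal O$. For $g$ in an open and dense subset of $\mathcal O$, the attractor $\Lambda_g(U)$, with its reduced splitting, is $u$-minimal.
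\end{bigteo}

\begin{bigteo}[global case]
Let $M$ be connected. There is an open and dense subset of the diffeomorphisms for which $M$ has split center, in which one of the following holds:
\begin{enumerate}
\item there is a trapping region $U\neq M$;
\item all the strong stable and strong unstable leaves of the reduced splitting are dense, robustly. In particular, the diffeomorphism is robustly topologically mixing.
\end{enumerate}
\end{bigteo}

\begin{bigteo}[sharpness]
There are an open set $U\subset\mathbb T^3$ and a nonempty open set of diffeomorphisms $g$ for which $\Lambda_g(U)$ is a transitive non-hyperbolic attractor with $k=1$ that is $u$-minimal and not $s$-minimal.
\end{bigteo}

For $k=1$, Theorems A and B remove the alternative from Theorem~\ref{t.N}, and Theorem D answers Question 2 of \cite{N}. When $k=1$ and the splitting is defined on all of $M$, Theorems A and C are contained in \cite{CP}. For $k\ge2$, Theorems A, B and C are new, as far as we know, even when $\Lambda=M$.

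The proofs of Theorems~\ref{t.N} and~\ref{t.CP} use that an unstable disk saturated by strong stable leaves has codimension one, so that other leaves or curves can cross it. This fails when $k\ge2$. We argue instead by induction on $k$, and show that a generic unstable lamination without periodic points absorbs the top center bundle. There are three steps.
\begin{enumerate}
\item A rapidly oscillating perturbation makes $E^c_k$ expanding along a Cantor set in the leaves (Section~\ref{s.exp}). This is a variant of the SH property of Pujals and Sambarino \cite{PS2}, which is also central in \cite{ACW,CP}.
\item A random perturbation shows that the lamination contains a piece of a disk tangent to $E^c_k\oplus E^u$ (Section~\ref{s.sector}). For one-dimensional center, such disks are obtained in \cite{ACW} from a transversality condition. That paper also announces a probabilistic proof of generic minimality in its setting.
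\item A closing argument shows that central curves in the lamination cannot shrink (Section~\ref{s.curves}). It follows that $E^c_k$ is uniformly expanded on it.
\end{enumerate}

\section{Preliminaries}\label{s.pre}

A \emph{$u$-lamination of depth $k$} is a nonempty compact invariant set with a splitting \eqref{e.split} that is a union of leaves of $\Fu$. It is \emph{$f$-minimal} if it contains no smaller $u$-lamination for the same splitting. Every $u$-lamination contains an $f$-minimal one. In an $f$-minimal $u$-lamination, the forward orbit of any open piece of a leaf is dense, because its limit set contains a $u$-lamination.

We write $\Fu_r(x)$ for the closed disk of radius $r$ in the leaf. The \emph{index} of a hyperbolic periodic orbit is its stable dimension. We fix a countable family $\mathscr F$ of compact subsets of $M$ that contains a basis of neighborhoods of every compact set.

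Let $K$ be an invariant set of $f$ with split center and $k\ge1$, and put
$$
E=E^s\oplus E^c_1\oplus\dots\oplus E^c_{k-1},\qquad E^c=E^c_k .
$$
There are a neighborhood $V\in\mathscr F$ of $K$, an open neighborhood $\cU$ of $f$, a smooth metric and $\sigma<1$ such that the following standard properties hold, with uniform constants, for all $g\in\cU$ (see \cite{HPS}, \cite[Appendix B]{BDV} and \cite{G}).

\smallskip
\noindent\textbf{(P1)} The set $K_g=\bigcap_{n\in\mathbb Z}g^n(V)$ has split center with the same dimensions. The bundles depend continuously on $(g,x)$, and at each point
$$
\|Dg|_E\|\le\sigma\|Dg|_{E^c}\|,\qquad \|Dg|_{E^c}\|\le\sigma\, m(Dg|_{E^u}),\qquad m(Dg|_{E^u})\ge\sigma^{-1},
$$
where $m$ is the conorm. Near $x\in K_g$ we use the chart $\exp_x$. We write $z=(z^-,z^c,z^u)$ according to $E\oplus E^c\oplus E^u$, and $|z|=\max(|z^-|,|z^c|,|z^u|)$.

\smallskip
\noindent\textbf{(P2)} On a neighborhood $V^+$ of $V$ there are thin cone fields, independent of $g$. Those around $E^u$ and $E^c\oplus E^u$ are strictly invariant by $Dg$. Those around $E$ and $E\oplus E^c$ are strictly invariant by $Dg^{-1}$.

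\smallskip
\noindent\textbf{(P3)} Each point $x$ whose backward orbit stays in $V^+$ has a local leaf of uniform size, which is a $1$-Lipschitz graph over the unstable direction. It consists of the points whose backward iterates stay close to those of $x$, with displacement in the cone around $E^u$. It depends continuously on $(g,x)$ in the $C^1$ topology. For fixed $g$ it is H\"older in $x$ for the $C^0$ distance. Indeed, $n$ steps of the graph transform bound the distance between the local leaves of $x$ and $x'$ by $C(\theta^n+C^n d(x,x'))$, with $\theta<1$.

\smallskip
\noindent\textbf{(P4)} There is a continuous, locally invariant family of $C^1$ plaques $\mathcal D(x)$, $x\in K_g$, tangent to $E$ at $x$. A \emph{central curve} is a $C^1$ arc in $K_g$ tangent to $E^c$. For every small $\ell$ there is $\delta>0$ with the following property. If $I$ is a central curve of length $\ell$ with midpoint $z$, and $x\in K_g\cap B(z,\delta)$, then
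$$
\Fu_\ell(x)\cap\bigcup_{y\in I}\mathcal D_\ell(y)\ne\emptyset,\qquad
\mathcal D_\ell(x)\cap\bigcup_{y\in I}\Fu_\ell(y)\ne\emptyset .
$$
This follows from Brouwer's theorem, since at a small scale the three directions are transverse and almost constant.

\smallskip
We call $(V,\cU)$ a \emph{compatible pair}. Taking $\cU$ in a countable basis, countably many pairs suffice for all $(f,K)$. Once a pair is fixed, $u$-laminations in $V$ always refer to its splitting. For a compact set $F\subset V$, let
$$
\Gamma_g(F)=\{x\in K_g:\ g^n(\Fu(x,g))\subset F\text{ for all }n\in\mathbb Z\}.
$$
This set is either empty or the largest $u$-lamination in $F$.

\begin{lema}\label{l.usc}
Let $g_m,g\in\cU$ with $g_m\to g$ in the $C^0$ topology. If $x_m\in\Gamma_{g_m}(F)$ and $x_m\to x$, then $x\in\Gamma_g(F)$.
\end{lema}

\begin{proof}
The orbit of $x$ lies in $F$. Any limit of the local leaves of $g_m^i(x_m)$ is a Lipschitz graph whose points satisfy the characterization in (P3) for $g$. So it is the local leaf of $g^i(x)$. All its iterates lie in $F$, since $F$ is closed.
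\end{proof}

\section{$C^1$-Generic dynamics}

A \emph{strong unstable manifold} $W^{uu}(P)$ of a periodic orbit $P$ is the invariant manifold, of positive dimension, associated with the eigenvalues whose modulus exceeds some threshold $\ge1$.

\begin{teo}\label{t.gen}
There is a residual set $\mathcal R_0\subset\Diff^1(M)$, invariant under inversion, such that the following holds for $f\in\mathcal R_0$.
\begin{enumerate}
\item All periodic orbits are hyperbolic. Every ergodic measure is a weak$^*$ limit of periodic measures whose supports converge to its support in the Hausdorff topology.
\item If $M$ is the only trapping region, then $f$ is transitive. Every transitive attractor is a homoclinic class, and the indices of its periodic orbits form an interval.
\end{enumerate}
Moreover, let $\Lambda$ be a transitive attractor of $f$ with split center.
\begin{enumerate}
\setcounter{enumi}{2}
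\item Every strong unstable manifold of a periodic orbit of $\Lambda$ is dense in $\Lambda$.
\item If the splitting is reduced, $\Lambda$ contains periodic orbits of indices $\dim E^s$ and $\dim E^s+k$.
\item If $P,Q\subset\Lambda$ are periodic orbits with $\operatorname{index}(Q)=\operatorname{index}(P)+1$, then $W^u(P_g)\subset\overline{W^u(Q_g)}$ for every $g$ close to $f$.
\end{enumerate}
\end{teo}

\begin{proof}
Item (1) is the Kupka--Smale theorem and \cite[Theorem 3.8]{ABC}. Item (2) is in \cite{BC,ABCDW}. The other items are also known, and we recall the arguments. Each involves countably many open sets of diffeomorphisms. A generic $f$ lies on the boundary of none of them, so it suffices to approximate $f$ by elements of the relevant open set.

(3) Let $H$ be an open set of a countable basis that meets $\Lambda$. The condition $W^{uu}(P_g)\cap H\neq\emptyset$ is open. Take $z\in W^{uu}(P)\setminus P$, and $b\in H\cap\Lambda$ whose backward orbit is dense in $\Lambda$, with $b$ not a forward iterate of $z$. Hayashi's connecting lemma \cite{H,WX} gives a $C^1$-small perturbation, supported arbitrarily near finitely many points $z,f(z),\dots,f^N(z)$, that puts $b$ on the forward orbit of $f^{-1}(z)$. The point $f^{-1}(z)$ still belongs to $W^{uu}(P)$.

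(4) If $E^c_k$ is not uniformly expanded, some ergodic measure has a nonpositive exponent along it. By item (1) and Franks' lemma, a small perturbation has a hyperbolic periodic orbit of index $\dim E^s+k$ in the trapping region. This is an open condition. The argument for $E^c_1$ is the same.

(5) The connecting lemma creates a heterodimensional cycle between $P$ and $Q$. The splitting excludes homoclinic tangencies in the trapping region for all nearby diffeomorphisms. The blender theorem says that a diffeomorphism with such a cycle of co-index one, far from tangencies, lies in the closure of an open set where $W^u(P_g)\subset\overline{W^u(Q_g)}$. See \cite{BDPR}, \cite[Proposition 2.6]{BDU} and \cite[Section 6.2]{BDV}, and compare \cite[Proposition 4.6]{N}.
\end{proof}

\begin{lema}\label{l.cross}
Let $f\in\mathcal R_0$ and let $\Gamma$ be a $u$-lamination without periodic points.
\begin{enumerate}
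\item[(a)] The depth of $\Gamma$ is at least $1$, and every invariant measure on $\Gamma$ has a nonnegative exponent along $E^c$.
\item[(b)] Suppose that for some $\theta>0$ every point of $\Gamma$ is the midpoint of a central curve of length $\theta$ contained in $\Gamma$. Then $E^c$ is uniformly expanded on $\Gamma$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $G=E^s\oplus E^c_1\oplus\dots\oplus E^c_k$ in case (a), and $G=E$ in case (b). Suppose that an ergodic measure $\mu$ on $\Gamma$ has only negative exponents along $G$. Then $\int\log\|Df^N|_G\|\,d\mu<0$ for some $N$. The periodic measures of Theorem~\ref{t.gen}(1) satisfy the same inequality, with a uniform bound. By Pliss' lemma, their orbits contain points whose plaques tangent to $G$, of a uniform size, lie in their stable manifolds. These points accumulate on $\Gamma$.

In case (a), the plaques meet local leaves of $\Gamma$ by transversality. In case (b), they meet $\Gamma$ by (P4). So $\Gamma$ meets the stable manifold of a periodic orbit, and therefore contains that orbit. This is a contradiction, and (a) follows.

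In case (b), we conclude that the top exponent along $E$ of every ergodic measure is nonnegative. By (P1), the exponent along $E^c$ is at least $-\log\sigma>0$. Hence $E^c$ is uniformly expanded.
\end{proof}

\section{Central expansion along the leaves}\label{s.exp}

In this section and the next, we fix a compatible pair $(V,\cU)$ and a compact set $F\subset V$. Given $n_0\ge1$, let
$$
X_g=\{x\in K_g:\ \|Dg^{n_0}|_{E^c(g^i(x))}\|\ge2\text{ for all }i\in\mathbb Z\}.
$$
This set is compact and invariant, and it varies upper semicontinuously with $g$.

\begin{de}
A point $x$ of a $u$-lamination of $g$ is a \emph{seed} of order $n_0$ if:
\begin{enumerate}
\item[(S1)] $x$ is not in the closure of $\{g^{-n}(x):n\ge1\}$;
\item[(S2)] for every $s>0$, the set $X_g\cap\Fu_s(x)$ has positive lower box dimension.
\end{enumerate}
\end{de}

\begin{pr}\label{p.seed}
Let $f\in\cU$, and assume that every invariant measure on $\Gamma_f(F)$ has a nonnegative exponent along $E^c$. Then every neighborhood of $f$ contains a nonempty open set $\cV$ with the following property. There is $n_0$ such that, for $g\in\cV$, every $u$-lamination in $F$ contains a seed of order $n_0$.
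\end{pr}

Since \cite{BB}, perturbations have often been used to move a central exponent. Ours increases the central derivative everywhere outside a sparse family of tiny balls. The next lemma, a simple instance of Schmidt's game \cite{S}, shows that these balls can be avoided.

\begin{lema}\label{l.game}
For every $L\ge1$ there is $\kappa\in(0,1)$ such that the following holds for all small $\rho$. Let $g\in\cU$ and let $\Gamma\subset K_g$ be a $u$-lamination. Let $S\subset M$ have at most $L$ points in each ball of radius $\rho$. Let $Y$ be the set of points of $\Gamma$ whose orbits avoid the open $\kappa\rho$-neighborhood of $S$. Then some $x\in\Gamma$ satisfies \textup{(S1)}, and $Y\cap\Fu_s(x)$ has positive lower box dimension for every $s>0$.
\end{lema}

\begin{proof}
Let $b\ge2$ bound $\|Dg^{\pm1}\|$ on $\cU$. Choose $N$ with $\sigma^{-N}\ge3N(L+1)+4$, and put
$$
w=\rho\, b^{-N}/10,\qquad \kappa=b^{-2N}/100 .
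$$
An \emph{obstacle} is a ball $B(p,\kappa\rho)$ with $p\in S$. A \emph{window} is a disk $\Fu_w(y)$ with $y\in\Gamma$. We write $D\to D'$ if $D'\subset g^N(D)$ and the sets $g^{-i}(D')$, $0\le i<N$, meet no obstacle.

For any window $D$, the set $g^N(D)$ contains $N(L+1)+2$ windows at mutual leaf distance at least $w$. For $1\le i\le N$, the disk $g^i(D)$ has radius at most $\rho/10$, so it meets at most $L$ obstacles. The preimages in $g^i(D)$ of our windows are at mutual distance at least $wb^{-N}/2>2\kappa\rho$, so each obstacle meets at most one of them. Hence there are two windows $D'$, at leaf distance at least $w$, with $D\to D'$. This remains true if one extra point is added to $S$.

A bi-infinite chain $\dots\to D_0\to D_1\to\cdots$ determines a unique point $y$ with $g^{nN}(y)\in D_n$ for all $n$. By compactness, these points form a nonempty compact $g^N$-invariant set $Y_0\subset Y$. Consider such a point $y$ and its chain. Keep $D_n$ for $n\le m$, and use both choices at each of the next $j$ steps. This gives $2^j$ points of $Y_0\cap g^{-mN}(D_m)$ at mutual distance at least $wb^{-(m+j)N}/2$. So $Y\cap\Fu_s(y)$ has positive lower box dimension for every $s$.

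It remains to find a point of $Y_0$ that satisfies (S1). Take a minimal set of $g^N|_{Y_0}$ and a point $x_0$ in it. The union $Z$ of the $g$-iterates of this set is minimal for $g$. Keep the windows $D_n$, $n\le0$, of the chain of $x_0$, and continue the chain so as to avoid also $B(x_0,\kappa\rho)$. We get a point $x\in Y_0\cap\Fu(x_0)$ whose forward orbit does not accumulate on $x_0$. Thus $x\notin Z$, while $g^{-n}(x)$ tends to $Z$. This gives (S1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.seed}]
Let $\kappa$ be given by Lemma~\ref{l.game} for $L=(d+1)5^d$. Fix a unit vector $\omega\in\mathbb R^d$ with rationally independent coordinates. There is a $\mathbb Z^d$-periodic trigonometric polynomial with zero mean that is at least $1$ outside the $\kappa/2$-neighborhood of $\mathbb Z^d$. Dividing its Fourier coefficients, we write it as $\partial_\omega\psi$ for another trigonometric polynomial $\psi$.

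\smallskip
\noindent\emph{The perturbation.} For each $m\ge1$, take finitely many smooth functions $\chi_a\ge0$ with $\sum\chi_a\le1$ and $\sum\chi_a=1$ near $K_f$. We require that each support has diameter less than $1/m$ and contains a point $o_a\in K_f$, and that no point lies in more than $d+1$ supports. Let $\phi_a$ be normal coordinates at $o_a$ that send $E^c_f(o_a)$ to $\mathbb R\omega$. Let $e_a$ be the vector field equal to $\omega$ in these coordinates. For $\eta,\rho>0$, define
$$
h_m(x)=\exp_x\Big(\eta\rho\sum_a\chi_a(x)\,\psi\big(\phi_a(x)/\rho\big)\,e_a(x)\Big),\qquad g_m=f\circ h_m .
$$
We choose $\rho=\rho_m<1/m$ so small that $\rho\sum\|D\chi_a\|<1/m$, that every ball of radius $2\rho$ meets at most $d+1$ supports, and that $\sum\chi_a=1$ on $K_{g_m}$. As $m\to\infty$, we have $g_m\to f$ in the $C^0$ topology and, in local coordinates,
\begin{equation}\label{e.Dh}
Dh_m=\mathrm{Id}+\eta\sum_a\chi_a\; e_a\otimes\big(d\psi(\phi_a/\rho)\circ D\phi_a\big)+o(1).
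\end{equation}
So we can fix $\eta$ such that, for large $m$, the map $g_m$ lies in $\cU$ and in the prescribed neighborhood of $f$.

Let $S_m$ be the union over $a$ of the points of $\phi_a^{-1}(\rho\mathbb Z^d)$ at distance less than $\rho$ from the support of $\chi_a$. It has at most $L$ points in each ball of radius $\rho$. Let $O_m$ be its open $\kappa\rho$-neighborhood. Outside $O_m$ we have $\partial_\omega\psi(\phi_a/\rho)\ge1$ wherever $\chi_a\ne0$.

\smallskip
\noindent\emph{The central derivative.} By the hypothesis on the measures, there is $n_0$ such that
$$
(1+\eta)^{n_0}\|Df^{n_0}|_{E^c}\|\ge3\quad\text{on }\Gamma_f(F).
$$
We claim that, for large $m$, the map $g=g_m$ satisfies:
\begin{equation}\label{e.boost}
x\in\Gamma_g(F)\text{ and }g^i(x)\notin O_m\text{ for }0\le i<n_0\ \Longrightarrow\ \|Dg^{n_0}|_{E^c(x)}\|>2 .
\end{equation}
Otherwise, take counterexamples $x_m$ along a subsequence, with $x_m\to x$. By Lemma~\ref{l.usc}, $x\in\Gamma_f(F)$. By \eqref{e.Dh} we may assume that, for each $i\in\mathbb Z$,
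$$
Dg_m(g_m^i(x_m))\longrightarrow A_i=Df(f^i(x))\,(\mathrm{Id}+v_i\otimes\alpha_i).
$$
Here $v_i$ spans $E^c_f(f^i(x))$, and $\alpha_i$ is a linear form with $\alpha_i(v_i)\ge\eta$ for $0\le i<n_0$.

The maps $A_i$ strictly preserve the cones in (P2). Hence they have a unique invariant sequence of lines lying in both the cone around $E\oplus E^c$ and the cone around $E^c\oplus E^u$. The lines $\mathbb Rv_i$ form such a sequence. So does any limit of the lines $E^c_{g_m}(g_m^i(x_m))$. Therefore
$$
\lim\|Dg_m^{n_0}|_{E^c(x_m)}\|\ge(1+\eta)^{n_0}\|Df^{n_0}|_{E^c(x)}\|\ge3,
$$
a contradiction.

Fix a large $m$. By Lemma~\ref{l.usc} and (P1), property \eqref{e.boost} holds for all $g$ in a neighborhood $\cV$ of $g_m$. Let $g\in\cV$ and let $\Gamma\subset F$ be a $u$-lamination. Apply Lemma~\ref{l.game} with $S=S_m$. The set $Y$ is contained in $X_g$, so the lemma gives a seed.
\end{proof}

\section{Generic presence of center-unstable sectors}\label{s.sector}

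Fix $n_0$. The bundle $E^c\oplus E^u$ is uniformly expanded on $X_g$, with constants independent of $g\in\cU$. So each $x\in X_g$ has a local unstable manifold $W^{cu}_{loc}(x)$. It is a $1$-Lipschitz graph over a ball in $E^c\oplus E^u$ and depends continuously on $(g,x)$ in the $C^1$ topology. Given a unit vector $v\in E^c(x)$, we define the \emph{sector}
$$
\Delta(x,v)=\{z\in W^{cu}_{loc}(x):\ z^c=\tau v,\ |z^u|\le\tau\le\eps_1\}.
$$
The constant $\eps_1$ is small and depends only on $(V,\cU)$ and $n_0$.

Let $v_i$ be the direction of $Dg^i(v)$. Take $z_n\in\Delta(g^n(x),v_n)$, and read $z_i=g^{i-n}(z_n)$ in the chart at $g^i(x)$. By (P1), the cone $\{|z^u|\le|z^c|\}$ is backward invariant inside the manifolds $W^{cu}_{loc}$. So there are uniform constants $C$ and $\mu>1$ with
\begin{equation}\label{e.sector}
z_i^c=|z_i|\,v_i,\qquad |z_i|\le C\eps_1\,\mu^{i-n}\qquad(0\le i\le n).
\end{equation}

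\begin{pr}\label{p.sector}
Let $\cV\subset\cU$ be open. Assume that, for every $g\in\cV$, each $u$-lamination in $F$ contains a seed of order $n_0$. Then, for $g$ in a residual subset of $\cV$, each $u$-lamination in $F$ contains a sector.
\end{pr}

It suffices to prove the following statement for each compact set $F'\subset F$:
\begin{equation}\label{e.goal}
\text{for generic }g\in\cV,\text{ the set }\Gamma_g(F')\text{ is empty or contains a sector.}
\end{equation}
Indeed, apply \eqref{e.goal} to the sets $F'=F\cap F''$ with $F''\in\mathscr F$. For generic $g$, every neighborhood of a $u$-lamination $\Gamma\subset F$ then contains a sector. The sectors of $g$ form a compact family, so $\Gamma$ itself contains one.

Assume that \eqref{e.goal} fails. By Lemma~\ref{l.usc}, the conditions ``$\Gamma_g(F')\ne\emptyset$'' and ``$\Gamma_g(F')$ contains a sector'' are both closed. So there is a nonempty open set $\cW\subset\cV$ on which the first holds and the second fails. By compactness and upper semicontinuity, after shrinking $\cW$ we find $\beta>0$ such that
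\begin{equation}\label{e.hole}
\begin{gathered}
\text{each sector of each }g\in\cW\text{ has a point at distance more than }\beta\\
\text{from }\textstyle\bigcup_{g'\in\cW}\Gamma_{g'}(F').
\end{gathered}
\end{equation}
Fix a nonempty, $C^2$-bounded, $C^2$-open set $\cW_2\subset\cW\cap\Diff^2(M)$. We first carry the holes in \eqref{e.hole} down to small scales.

\begin{lema}\label{l.hole}
There are $\eps\in(0,1)$ and $N\ge1$ such that the following holds for all small $r$. Let $g\in\cW_2$, let $y\in X_g$, and let $v\in E^c(y)$ be a unit vector. Then there is $z\in W^{cu}_{loc}(y)$, with $z^c=\tau v$ and $|z^u|\le\tau\le r$, such that
$$
B(z,\eps r)\cap\Gamma_{g'}(F')=\emptyset
$$
for every $g'\in\cW$ that is $10r$-close to $g$ in the $C^0$ topology and coincides with $g$ on the balls $B(g^i(y),\sqrt r)$, $0\le i<N$.
\end{lema}

\begin{proof}
In this proof, the constants $C$ do not depend on $\eps$, $N$ or $r$. Put $y_i=g^i(y)$, $A_i=Dg(y_i)$ and $a_i=\|Dg^i|_{E^c(y)}\|$. We have $a_j\ge C^{-1}\mu^{j-i}a_i$ for $j\ge i$. By (P1), the norm of $A_i$ on $E\oplus E^c$ is $a_{i+1}/a_i$. In the charts at $y_i$ and $y_{i+1}$, the derivative of $g$ at a point $\zeta$ differs from $A_i$ by at most $C|\zeta|$.

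For any $n$, choose $z_n\in\Delta(y_n,v_n)$ as in \eqref{e.hole}, and let $z_i=g^{i-n}(z_n)$. By \eqref{e.sector},
$$
|z_{i+1}|=\frac{a_{i+1}}{a_i}\,|z_i|\,e^{O(|z_i|)},\qquad \sum_{i=0}^n|z_i|\le C .
$$
Hence $|z_0|\le C_1/a_n$ for a uniform constant $C_1$. Let $n$ be the least integer with $a_n\ge C_1/r$, and put $z=z_0$. Then $|z|\le r$ and $a_ir\le C\mu^{i-n}$ for $0\le i\le n$.

Suppose that $\Gamma_{g'}(F')$ meets $B(z,\eps r)$. Sliding along a local leaf, we find $w_0\in\Gamma_{g'}(F')$ with $w_0^u=z_0^u$ and $|w_0-z_0|\le C\eps r$. Inductively, let $w_{i+1}$ be the point of the local leaf of $g'(w_i)$ with $w_{i+1}^u=z_{i+1}^u$. All these points lie in $\Gamma_{g'}(F')$.

Put $d_i=|w_i-z_i|$. Let $\delta_i=0$ for $i<N$ and $\delta_i=r$ for $i\ge N$. For small $r$,
$$
g'(w_i)-z_{i+1}=A_i(w_i-z_i)+O\big((|z_i|+d_i)d_i+\delta_i\big).
$$
The first term on the right lies in $E\oplus E^c$. So the slide from $g'(w_i)$ to $w_{i+1}$ has the size of the error term, and
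$$
\frac{d_{i+1}}{a_{i+1}}\le\big(1+C(|z_i|+d_i)\big)\frac{d_i}{a_i}+\frac{C\delta_i}{a_{i+1}} .
$$

Fix a small $\eps_2>0$. As long as $d_j\le\eps_2a_jr$ for all $j\le i<n$, the points stay in the charts and $\sum_{j\le i}(|z_j|+d_j)\le C$. Consequently
$$
d_{i+1}\le C(\eps+\mu^{-N})\,a_{i+1}r .
$$
If $\eps$ is small and $N$ is large, the induction continues up to time $n$ and gives $d(w_n,z_n)<\beta$. This contradicts the choice of $z_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sector}]
We derive a contradiction from Lemma~\ref{l.hole}.

\smallskip
\noindent\emph{Step 1: localization.} Shrink $\cW_2$ and fix a small $s_0>0$ so that the following holds. In each ball of radius $10s_0$, normal coordinates are almost isometric, and the directions $E^c_g(x)$, with $g\in\cW_2$ and $x\in K_g$, differ by less than $\eps/100$.

Take a point $o$ in a countable dense subset of $M$, a rational $s\le s_0$ and an integer $j\ge1$. Put $O=B(o,10s)$. We say that $x$ is \emph{marked} for $g$ if:
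\begin{itemize}
\item $x\in\Gamma_g(F')\cap\overline{B(o,s)}$, and $g^{-n}(x)\notin O$ for all $n\ge1$;
\item for every $\rho\le1/j$, the set $X_g\cap\Fu_s(x,g)$ contains at least $\rho^{-1/j}$ points at mutual distance at least $\rho$.
\end{itemize}
Let $\mathcal A(o,s,j)$ be the set of $g\in\cW_2$ that have a marked point and satisfy $g^i(O)\cap O=\emptyset$ for $1\le i\le N$. These sets are closed in $\cW_2$. They cover $\cW_2$, because $\Gamma_g(F')$ contains a seed and seeds are not periodic. By Baire's theorem, one of them, say $\mathcal A$, has an interior point $f$ for the $C^2$ topology.

\smallskip
\noindent\emph{Step 2: a family of perturbations.} We work in normal coordinates on $O$. Let $e$ be a constant unit vector within $\eps/20$ of the central directions. Let $\rho$ be small and put $r=\rho^3$. Take a grid of cubes $Q$ of side $\rho$, and a partition of unity $(\chi_Q)$ subordinate to the doubled cubes, with $\|\chi_Q\|_{C^2}\le C\rho^{-2}$. Keep only the functions whose support meets $B(o,5s)$. For $t=(t_Q)$ with $t_Q\in[-r,r]$, define
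$$
\Psi_t=\sum_Qt_Q\chi_Q,\qquad h_t(x)=x+\Psi_t(x)\,e,\qquad g_t=h_t\circ f .
$$
Then $h_t$ is supported in $B(o,6s)$ and is $O(\rho)$-close to the identity in the $C^2$ topology. So $g_t\in\mathcal A$ for every $t$. Note that $\Psi_t$ varies by $o(r)$ over distances $O(r)$, and that $g_t=f$ on $f^i(O)$ for $0\le i<N$.

Let $x$ be marked for $g_t$. The backward iterates of $\Fu_{3s}(x,g_t)$ avoid the support of $h_t$. By (P3), the disk $h_t^{-1}(\Fu_{3s}(x,g_t))$ is a piece of the local leaf of $h_t^{-1}(x)$ \emph{for the fixed map $f$}. These leaves are H\"older in the base point. So we can divide $B(o,2s)$ into at most $r^{-C}$ pieces $\Pi$ with the following property. If $x$ and $x'$ are marked for $g_t$ and $g_{t'}$, and $h_t^{-1}(x)$ and $h_{t'}^{-1}(x')$ lie in the same piece, then
\begin{equation}\label{e.net}
h_t^{-1}\big(\Fu_{2s}(x,g_t)\big)\text{ lies in the }r^2\text{-neighborhood of }h_{t'}^{-1}\big(\Fu_{3s}(x',g_{t'})\big).
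\end{equation}
We say that a parameter $t$ \emph{uses} $\Pi$ if $g_t$ has a marked point $x$ with $h_t^{-1}(x)\in\Pi$. Every parameter uses some piece.

\smallskip
\noindent\emph{Step 3: forbidden values.} Fix a piece $\Pi$. Call a cube $Q$ \emph{active} if there are a parameter $t$, a marked point $x$ of $g_t$ with $h_t^{-1}(x)\in\Pi$, and a point $y\in Q\cap X_{g_t}\cap\Fu_s(x,g_t)$. This notion depends only on $\Pi$ and $\rho$. If $\Pi$ is used by some parameter, it has at least $c\rho^{-1/j}$ active cubes, with $c>0$ independent of $\rho$. Call $Q'$ a \emph{neighbor} of $Q$ if the support of $\chi_{Q'}$ comes within distance $\rho$ of $Q$.

We claim that for each active cube $Q$ there is an interval $J_Q\subset[-r,r]$ of length $\eps r/10$ such that
\begin{equation}\label{e.forbid}
t'_{Q'}\in J_Q\text{ for all neighbors }Q'\text{ of }Q\ \Longrightarrow\ t'\text{ does not use }\Pi .
\end{equation}

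Fix $t$, $x$ and $y$ as in the definition of an active cube, and put $\tau_0=\Psi_t(y)$. Assume that $\tau_0\ge0$; otherwise reverse the signs below. Apply Lemma~\ref{l.hole} to $g_t$, to $y$, and to the unit vector $v\in E^c(y)$ close to $-e$. We obtain a point
$$
z=y+\tau v+z^u+o(r),\qquad z^u\in E^u(y),\quad |z^u|\le\tau\le r .
$$
The ball $B(z,\eps r)$ is disjoint from $\Gamma_{g_{t'}}(F')$ for every parameter $t'$. Since $\tau_0-\tau\in[-r,r]$, we can choose $J_Q$ containing $\tau_0-\tau$.

Suppose that $t'$ satisfies the hypothesis of \eqref{e.forbid} and uses $\Pi$, with marked point $x'$. The $g_t$-leaf of $y$ contains a point $y+z^u+o(r)$. Apply $h_t^{-1}$, then \eqref{e.net}, then $h_{t'}$. We find in $\Fu(x',g_{t'})\subset\Gamma_{g_{t'}}(F')$ a point
$$
w=y+z^u+(\tau'-\tau_0)e+o(r),\qquad \tau'\in J_Q .
$$
Then
$$
w-z=\big(\tau'-(\tau_0-\tau)\big)e-\tau(e+v)+o(r)
$$
has length less than $\eps r/2$. This is a contradiction, and \eqref{e.forbid} is proved.

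\smallskip
\noindent\emph{Step 4: a random choice.} Choose the $t_Q$ independently and uniformly in $[-r,r]$. Each cube has boundedly many neighbors. So the hypothesis of \eqref{e.forbid} has probability at least some $p_0>0$, independent of $\rho$. If $\Pi$ is used by some parameter, it has $c'\rho^{-1/j}$ active cubes with pairwise disjoint sets of neighbors. The corresponding events are independent. Hence the probability that $t$ uses some piece is at most
$$
r^{-C}(1-p_0)^{c'\rho^{-1/j}} .
$$
This tends to $0$ with $\rho$. But every parameter uses some piece. This contradiction proves \eqref{e.goal}.
\end{proof}

\section{Central curves}\label{s.curves}

We now show that a sector allows us to lower the depth. We denote by $|I|$ the length of a curve. The next lemma holds for every $C^1$ diffeomorphism. The way it deduces contraction along $E$ from a bound on the lengths of central curves comes from \cite{PS1}.

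\begin{lema}\label{l.shrink}
Let $\Gamma$ be an $f$-minimal $u$-lamination of depth at least $1$ without periodic points. For every small $\ell>0$ there is $\theta>0$ such that each central curve $I\subset\Gamma$ with $|I|\ge\ell$ satisfies $|f^n(I)|\ge\theta$ for all $n\ge0$.
\end{lema}

\begin{proof}
Fix $\epsilon>0$ very small compared with $1-\sigma$ and with the conorm of $Df$. Below, $C$ does not depend on $\ell$ or $\epsilon$. Take $\ell$ so small that, at scale $C\ell$, the following hold: in charts, $f$ is $\epsilon$-close in the $C^1$ topology to a block diagonal linear map, and the functions $\log\|Df|_E\|$ and $\log\|Df|_{E^c}\|$ vary by less than $\epsilon$.

Suppose that the conclusion fails. Start from the last time at which the length is at least $\ell$, and pass to subcurves. We obtain central curves $I_m\subset\Gamma$ and times $n_m\to\infty$ with
$$
|I_m|=\ell,\qquad |f^i(I_m)|\le\ell\quad(0\le i\le n_m),\qquad |f^{n_m}(I_m)|\to0 .
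$$
Let $z_m$ be the midpoint of $I_m$. We may assume that $z_m\to z$ and $f^{n_m}(z_m)\to w$.

For each $n\le n_m$, some point of $I_m$ has $\|Df^n|_{E^c}\|\le1$. By (P1), every $y\in I_m$ then satisfies
\begin{equation}\label{e.Econtr}
\prod_{i<n}\|Df|_{E(f^i(y))}\|\le(\sigma e^{\epsilon})^n\le\sigma^{n/2}\qquad(n\le n_m).
\end{equation}
So the plaques $\mathcal D_\ell(y)$ are contracted at the rate $\sigma^{1/4}$ up to time $n_m$.

\smallskip
\noindent\emph{A periodic itinerary.} Let $\delta<\ell$ be given by (P4). Since $\Gamma$ is $f$-minimal, there are $w_*\in\Fu_\ell(w)$ and $T\ge1$ with $f^T(w_*)\in B(z,\delta/2)$.

Take any $x\in\Gamma\cap B(z_m,\delta)$. By (P4), there is $x'\in\Fu_\ell(x)\cap\mathcal D_\ell(y)$ with $y\in I_m$. The orbit of $x'$ stays $2\ell$-close to that of $z_m$ up to time $n_m$. Moreover $f^{n_m}(x')\to w$ as $m\to\infty$, uniformly in $x$. So for large $m$ there is $x''\in\Fu_{2\ell}(f^{n_m}(x'))$ very close to $w_*$. Its orbit stays $\ell$-close to that of $w_*$ up to time $T$, and $f^T(x'')\in\Gamma\cap B(z_m,\delta)$.

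Fix a large $m$ and put $N=n_m+T$. Let $(\xi_i)_{i\in\mathbb Z}$ be the $N$-periodic sequence that repeats
$$
z_m,\dots,f^{n_m-1}(z_m),\ w_*,\dots,f^{T-1}(w_*).
$$
Iterating the construction above, we get a forward pseudo-orbit in $\Gamma$ that stays $2\ell$-close to $(\xi_i)$. All its jumps are along leaves and have size at most $2\ell$. Since $f^{-1}$ contracts the leaves, it is $C\ell$-shadowed by an orbit in $\Gamma$. Passing to limits, we see that
$$
Y=\{y\in\Gamma:\ d(f^i(y),\xi_i)\le C\ell\text{ for all }i\in\mathbb Z\}
$$
is nonempty. It is compact and $f^N$-invariant.

\smallskip
\noindent\emph{A periodic point.} Let $y\ne y'$ be points of $Y$, and let $u_i=f^i(y')-f^i(y)$ in the chart at $\xi_i$. Then
$$
u_{i+1}=A_iu_i+O(\epsilon|u_i|),
$$
where $(A_i)$ is an $N$-periodic sequence of block diagonal maps, independent of $y$ and $y'$.

If $|u_i|=|u_i^u|$ for some $i$, then by (P1) the same holds at all later times, and $|u_i|$ grows exponentially. This is impossible.

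If $|u_i|=|u_i^-|$ for some $i$, then by (P1) and the previous paragraph the same holds at all earlier times. By \eqref{e.Econtr}, over each of these periods the norm is multiplied by at most $\sigma^{n_m/2}e^{C\epsilon N}\|Df\|^T$. This factor is less than $1$ for large $m$. So $|u_i|$ is unbounded in the past, which is also impossible.

Hence $|u_i|=|u_i^c|$ for all $i$, and $u^c_{i+1}$ has the same direction as $A_iu^c_i$. Thus the central coordinate at $\xi_0$ embeds $Y$ in a line, and $f^{2N}$ acts on $Y$ as an increasing bijection. It fixes the largest point of $Y$. This contradicts the absence of periodic points.
\end{proof}

\begin{pr}\label{p.depth}
Let $f\in\mathcal R_0$. Let $\Gamma$ be an $f$-minimal $u$-lamination of depth $k\ge1$ without periodic points. If $\Gamma$ contains a sector, then it contains a $u$-lamination of depth $k-1$.
\end{pr}

\begin{proof}
Let $\Delta^\circ\subset\Gamma$ be the interior of the sector in its local unstable manifold. It is a $C^1$ submanifold, tangent to $E^c\oplus E^u$ at each of its points and locally saturated by leaves of $\Fu$. Choose a small disk $D\subset\Delta^\circ$ in a leaf. By Peano's theorem, for small $\ell$, each point of $D$ is the midpoint of a central curve of length $2\ell$ contained in $\Delta^\circ$.

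Apply Lemma~\ref{l.shrink} to both halves of these curves. Each point of $\bigcup_{n\ge0}f^n(D)$ is then the midpoint of a central curve of length $2\theta$ contained in $\Gamma$. This union is dense in $\Gamma$. By the Arzel\`a--Ascoli theorem, every point of $\Gamma$ has the same property. By Lemma~\ref{l.cross}(b), $E^c\oplus E^u$ is uniformly expanded on $\Gamma$.

Let $\Gamma'$ be the set of points of $\Gamma$ whose leaf tangent to $E^c\oplus E^u$ is contained in $\Gamma$. It is compact, invariant and saturated by these leaves. It contains the $\omega$-limit set of any point of $\Delta^\circ$. So $\Gamma'$ is a $u$-lamination of depth $k-1$.
\end{proof}

\section{Minimality}

\subsection{Periodic leaves}

The next theorem is local and assumes no transitivity.

\begin{teo}\label{t.periodic}
There is a residual set $\mathcal R\subset\mathcal R_0$, invariant under inversion, with the following property. For $f\in\mathcal R$, every neighborhood of a $u$-lamination of any depth contains a strong unstable manifold $W^{uu}(P)$ of some periodic orbit $P$.
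\end{teo}

\begin{proof}
Fix $F\in\mathscr F$. Let $\mathcal P$ be the set of diffeomorphisms for which $F$ contains some $W^{uu}(P)$. This condition is closed once the period, the dimension and bounds for the spectral gap are fixed. So $\mathcal P$ is an $F_\sigma$ set. Let $\mathcal L_k$ be the set of diffeomorphisms with a $u$-lamination of depth $k$ in $F$. If $g\notin\mathcal P$, such laminations have no periodic points.

Since $\mathscr F$ is countable, it suffices to show that $\mathcal L_k\setminus\mathcal P$ is meager for each $k$. For $k=0$ this follows from Lemma~\ref{l.cross}(a). Assume that it holds for $k-1$ and fails for $k$.

The set $\mathcal L_k$ is the union, over countably many compatible pairs, of the sets $\{g\in\cU:\Gamma_g(F\cap V)\ne\emptyset\}$. Each of these is closed in $\cU$. Hence there are a pair $(V,\cU)$ and a nonempty open set $\cU'\subset\cU$ such that $\Gamma_g(F\cap V)\neq\emptyset$ for all $g\in\cU'$, and $\mathcal P$ is meager in $\cU'$.

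Take $f\in\cU'\cap\mathcal R_0\setminus\mathcal P$. By Lemma~\ref{l.cross}(a), Proposition~\ref{p.seed} applies to $f$ and $F\cap V$. It gives a nonempty open set $\cV\subset\cU'$. For generic $g\in\cV$, choose a $g$-minimal $u$-lamination in $\Gamma_g(F\cap V)$. It has no periodic points, and it contains a sector by Proposition~\ref{p.sector}. By Proposition~\ref{p.depth}, $g\in\mathcal L_{k-1}$. So $\mathcal L_{k-1}\setminus\mathcal P$ is residual in $\cV$, a contradiction.
\end{proof}

\subsection{A criterion for minimality}

We use the following standard criterion; compare \cite{BDU,N}.

\begin{lema}\label{l.crit}
Let $\Lambda=\Lambda_f(U)$ be an attractor with split center. Let $Q\subset\Lambda$ be a hyperbolic periodic orbit with $\dim W^u(Q)=\dim E^u$.
\begin{enumerate}
\item[(a)] If the orbit of every leaf of $\Fu$ is dense in $\Lambda$, then there is $R$ such that $\Fu_R(x,g)$ meets $W^s_R(Q_g)$ for all $g$ close to $f$ and all $x\in\Lambda_g(U)$.
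\item[(b)] Suppose that $\Fu_R(x)$ meets $W^s_R(Q)$ for all $x\in\Lambda$, and that $W^u(Q)$ is dense in $\Lambda$. Then $\Lambda$ is $u$-minimal. If $\Lambda$ is also connected, every leaf is dense.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Some iterate of each leaf passes close to $Q$, so each leaf meets $W^s(Q)$ transversally. These intersections persist. The claim follows from the compactness of $\Lambda$ and the upper semicontinuity of $\Lambda_g(U)$.

(b) Write $Q=\{q_1,\dots,q_\pi\}$ and $\Lambda_i=\overline{W^u(q_i)}$. Apply the hypothesis to $f^{-n}(x)$ and let $n\to\infty$. We see that $\overline{\Fu(x)}$ contains a point of $Q$. Being saturated, it contains some $\Lambda_i$. The sets $\Lambda_i$ are cyclically permuted and cover $\Lambda$, so $\Lambda$ is $u$-minimal.

If $\Lambda_i$ meets $\Lambda_j$, their intersection is closed and saturated, so it contains some $\Lambda_l$. Since the permutation is cyclic, $\Lambda_i=\Lambda_l=\Lambda_j$. So these sets are equal or disjoint. If $\Lambda$ is connected, they all coincide.
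\end{proof}

\section{Proof of Theorems A, B and C}

\begin{proof}[Proof of Theorem A]
Let $f\in\mathcal R$ and $\Lambda=\Lambda_f(U)$. The closure $\Gamma$ of the orbit of a leaf is a $u$-lamination contained in $\Lambda$. Suppose that $\Gamma\ne\Lambda$. Choose a compact neighborhood $F\subset U$ of $\Gamma$ that does not contain $\Lambda$. By Theorem~\ref{t.periodic}, $F$ contains some $W^{uu}(P)$. The orbit $P$ lies in $U$, hence in $\Lambda$. By Theorem~\ref{t.gen}(3), $\Lambda\subset F$, a contradiction.

If the splitting is reduced, Theorem~\ref{t.gen}(4) gives a periodic orbit $Q$ of index $\dim E^s+k$. Its unstable manifold is dense by Theorem~\ref{t.gen}(3). Lemma~\ref{l.crit} shows that $\Lambda$ is $u$-minimal.
\end{proof}

The two remaining proofs share a preliminary step. Let $f\in\mathcal R$, and let $\Lambda_f(U)$ be a transitive attractor with a reduced splitting. By Theorem~\ref{t.gen}(2) and (4), it contains periodic orbits $P=P_0,P_1,\dots,P_k=Q$, where $P_i$ has index $\dim E^s+i$. The orbits $P$ and $Q$ persist, so the splitting remains reduced near $f$. By Theorem~\ref{t.gen}(5), for all $g$ close to $f$,
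\begin{equation}\label{e.chain}
W^u(P_g)\subset\overline{W^u(Q_g)},\qquad \dim W^u(Q_g)=\dim E^u .
\end{equation}
By Theorem A, \eqref{e.chain} and Lemma~\ref{l.crit}, the attractor $\Lambda_g(U)$ is $u$-minimal for every $g$ close to $f$ \emph{such that $W^u(P_g)$ is dense in $\Lambda_g(U)$}.

\begin{proof}[Proof of Theorem B]
Take $f\in\mathcal O\cap\mathcal R$ and $g$ close to $f$. A dense forward orbit of $\Lambda_g(U)$ passes close to $P_g$. Since $P_g$ has index $\dim E^s$, the strong stable leaf of a point of this orbit meets $W^u(P_g)$. The intersection point also has a dense forward orbit. So $W^u(P_g)$ is dense, and $\Lambda_g(U)$ is $u$-minimal. Thus $u$-minimality holds on a neighborhood of each point of the dense set $\mathcal O\cap\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Having a trapping region $U\neq M$ is an open property. So it suffices to prove that (2) holds near each $f\in\mathcal R$ that has no such region. By Theorem~\ref{t.gen}(2), $M$ is a transitive attractor for both $f$ and $f^{-1}$.

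Apply Theorem A and Lemma~\ref{l.crit}(a) to $f^{-1}$ and $P$. For $g$ close to $f$, every disk $\Fs_R(y,g)$ meets $W^u(P_g)$. Take $y=g^{-n}(x)$ and iterate $n$ times. Letting $n\to\infty$, we get $x\in\overline{W^u(P_g)}$ for every $x\in M$. So $M$ is $u$-minimal for $g$. Since $M$ is connected, every leaf of $\Fu$ is dense. The same argument applies to $g^{-1}$.

Finally, if all leaves are dense, then large disks in the leaves are uniformly dense, by compactness. This implies topological mixing.
\end{proof}

\section{Final considerations}

We now construct the attractor of Theorem D. It combines a blender \cite{BD} with an interval skew product like the bony attractors of \cite{K}. The obstruction to $s$-minimality is an extremal fixed point, similar to the cuspidal points of \cite{BCGP}.

\begin{proof}[Proof of Theorem D]
Embed $I=[-2,2]$ in the circle and let $U=\mathbb T^2\times(-2,2)$. We call the last coordinate the \emph{height}. Let $A$ be a symmetric hyperbolic automorphism of $\mathbb T^2$ with positive eigenvalues and two fixed points $x_p\ne x_q$. Take small closed disks $N_1,N_2,N_3$ around $x_p$, each in the interior of the next. Choose a smooth family $(\phi_x)_{x\in\mathbb T^2}$ of orientation preserving circle diffeomorphisms whose restrictions to $I$ satisfy:
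\begin{enumerate}
\item[(i)] for $x\notin N_3$, $\phi_x(t)=0.9\,t+c(x)$, where $|c|\le0.1$, $c(x)=0.1$ exactly when $x=x_q$, and $c<-0.09$ somewhere outside $N_3$;
\item[(ii)] for all $x$, $\phi_x(I)\subset(-2,2)$ and $\phi_x(t)\le\max(1,\,0.9\,t+0.1)$;
\item[(iii)] $\phi_x'\le0.9$ for $x\notin N_1$, and $\phi_x(I)\subset[-0.2,0.2]$ for $x\in N_2$;
\item[(iv)] $\phi_{x_p}(0)=0$ and $\phi'_{x_p}(0)=2$.
\end{enumerate}
Such a family is obtained by interpolating between $0.9\,t+c(x)$, the map $t/10$, and an increasing map $I\to[-0.2,0.2]$ that satisfies (iv). Put $B=A^m$ and
$$
f(x,t)=\big(B^2x,\ \phi_{Bx}(t)\big).
$$
For large $m$, the attractor $\Lambda_f(U)$ has split center with $k=1$. The bundle $E^c$ is vertical, and $E^s$ and $E^u$ are as close as we wish to the horizontal eigendirections of $A$. The fixed points $p=(x_p,0)$ and $q=(x_q,1)$ have different indices.

Fix a large $m$, and let $g$ be $C^1$-close to $f$. Put $G=\{(x,t)\in U: Bx\notin N_2\}$. Let $\Omega$ be the set of points of $\Lambda_g(U)$ that lie in the closure of every leaf of $\Fu$. It is closed and invariant.

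\smallskip
\noindent\emph{If $y\in\Lambda_g(U)$ and $g^{-n}(y)\in G$ for all $n\ge1$, then $y\in\Omega$.} Let $\Sigma_n$ be the strip formed by the points over the stable segment of $A$ of radius $4$ centered below $g^{-n}(y)$, with height in $I$. Given a leaf $\mathcal L$, the almost linear curve $g^{-n}(\mathcal L)$ meets $\Sigma_n$. Since $B$ strongly contracts the stable segment, all points of $\Sigma_n$ satisfy $Bx\notin N_1$. There, by (iii), $Df$ preserves the planes tangent to the strips and contracts them by $0.92$ in the maximum norm.

Now apply $g$ and slide along the leaf back to $\Sigma_{n-1}$. For $g$ close to $f$, this multiplies the distance to the orbit of $y$ by at most $0.95$. After $n$ steps we obtain a point of $\mathcal L$ within $4\cdot0.95^n$ of $y$.

\smallskip
\noindent\emph{The blender.} Call a curve \emph{admissible} if it has length $1$, has heights in $[-1/2,1/2]$, and is tangent to a fixed thin cone around the horizontal stable direction. Let $\gamma$ be admissible. The curve $(B^{-1}\times\mathrm{id})(\gamma)$ is very long and has almost constant height. It passes over both open sets $\{c>0.09\}$ and $\{c<-0.09\}$ outside $N_3$. Use the first set if $\gamma$ has a point of nonnegative height, and the second otherwise. The new heights $(t-c)/0.9$ then lie in $(-0.46,0.46)$.

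So $f^{-1}(\gamma)$ contains an admissible curve lying in $G$, with uniform margins. The same holds for $g^{-1}(\gamma)$. By taking nested intersections, every admissible curve contains a point whose backward orbit stays in $G$. This point lies in $\Lambda_g(U)$, hence in $\Omega$.

\smallskip
\noindent\emph{All leaves of $\Fu$ are dense.} Let $y\in\Lambda_g(U)$. If its backward orbit eventually stays in $G$, then $y\in\Omega$. Otherwise, by (iii), $g^{-n}(y)$ has height in $[-1/4,1/4]$ for arbitrarily large $n$. For these $n$, the strong stable curve of length $1$ centered at $g^{-n}(y)$ is admissible, so it meets $\Omega$. Iterating $n$ times, we find points of $\Omega$ converging to $y$.

Thus $\Omega=\Lambda_g(U)$, and the attractor is $u$-minimal and transitive. It is not hyperbolic, since it contains $p_g$ and $q_g$.

\smallskip
\noindent\emph{The attractor is not $s$-minimal.} By (ii), all points of $\Lambda_f(U)$ have height at most $1$. Suppose that $y\in\Fs(q)\cap\Lambda_f(U)$ and $y\ne q$. Write $f^n(y)=(x_n,t_n)$. For large $n$,
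$$
1-t_{n+1}=0.9\,(1-t_n)+\big(0.1-c(Bx_n)\big).
$$
Both terms on the right are nonnegative, and by (i) they do not both vanish. So $1-t_n\ge C\cdot0.9^n$ for some $C>0$ and all large $n$. This is too slow for a point of $\Fs(q)$.

Therefore a compact fundamental domain of $\Fs(q)\setminus\{q\}$ is disjoint from $\Lambda_f(U)$. This persists for $g$ close to $f$. Hence $\Fs(q_g)\cap\Lambda_g(U)=\{q_g\}$, and $\Lambda_g(U)$ is not $s$-minimal.
\end{proof}

In the proof of Theorem C, robust transitivity came from the density of the strong stable leaves. Theorem D shows that this density can fail for proper attractors. This is why Theorem B assumes robust transitivity, and the following question remains open.

\begin{q}
For a $C^1$-generic diffeomorphism, is every transitive proper attractor with split center robustly transitive?
\end{q}

Our induction also uses, at every step, that the top center bundle is a line.

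\begin{q}
Does Theorem A hold when the center bundle does not split into dominated line bundles?
\end{q}

\end{document}
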